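\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}

\newcommand{\MOS}{\mathcal{M}}
\newcommand{\REP}{\mathcal{R}}
\newcommand{\AUT}{\mathcal{G}}
\newcommand{\RLS}{\mathbb{R}}
\newcommand{\CPX}{\mathbb{C}}
\newcommand{\INT}{\mathbb{Z}}
\newcommand{\RAT}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The number of Kashaev charts]{The number of Kashaev charts needed to cover the moduli space of flat $PSL(2,\RLS)$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\MOS$ of irreducible flat $PSL(2,\RLS)$-connections with parabolic holonomies on a punctured surface of Euler characteristic $-\kappa$ is covered by charts associated to ideal triangulations. Kashaev found a subcovering of size exponential in $\kappa$. We show that $\dim\MOS+1\le3\kappa$ charts suffice and that at least $\kappa$ are necessary. With exactly four exceptional surfaces, every finite subset of $\MOS$ lies in a single chart.
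\end{abstract}

\maketitle

\section{Introduction}

Let $\overline\Sigma$ be a closed oriented surface of genus $g$, let $V\subset\overline\Sigma$ be a set of $s$ punctures, and put $\Sigma=\Sigma_{g,s}=\overline\Sigma\setminus V$. Throughout,
\[
s>0,\qquad \kappa=2g-2+s>0,\qquad G=PSL(2,\RLS).
\]
We write $\MOS$ for the space of conjugacy classes of irreducible representations $\pi_1(\Sigma)\to G$ which are parabolic at every puncture. It is a manifold of dimension
\[
d=3\kappa-s=6g-6+2s.
\]

An \emph{ideal arc} is a nontrivial isotopy class of simple paths between punctures. An \emph{ideal triangulation} is a maximal system of disjoint ideal arcs; self-folded triangles are allowed. The parabolic holonomy at each end of an ideal arc fixes one point of $\RLS P^1$.

\begin{defin}[Kashaev \cite{Kas}]
An ideal arc is \emph{admissible} for $m\in\MOS$ if these two points, compared by parallel transport along the arc, are different. The \emph{chart} $\MOS_\tau$ of an ideal triangulation $\tau$ is the set of those $m$ for which all edges of $\tau$ are admissible.
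\end{defin}

Kashaev \cite{Kas} extended Penner's coordinates \cite{Pen} to each $\MOS_\tau$. His Theorem~1 states that the charts cover $\MOS$ and that finitely many of them suffice. Denote by $\nu(g,s)$ the least number of charts in a covering. The proof in \cite{Kas} gives
\begin{equation}\label{eq:old}
\nu(g,s)<\frac{2^{3\kappa}}{2\kappa+1}\binom{4\kappa}{2\kappa},
\end{equation}
and a covering by seven charts is mentioned there for $\Sigma_{0,4}$. We strengthen both parts of that theorem. Call the four surfaces
\[
\Sigma_{0,4},\quad\Sigma_{0,5},\quad\Sigma_{0,6},\quad\Sigma_{1,2}
\]
\emph{exceptional}.

\begin{theor}\label{t:1}
If $\Sigma$ is not exceptional, then
\begin{description}
\item[(i)] every finite subset of $\MOS$ is contained in a single chart;
\item[(ii)] there is an infinite sequence of charts, any $d+1$ members of which cover $\MOS$.
\end{description}
If $\Sigma$ is exceptional, both statements are false.
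\end{theor}

\begin{theor}\label{t:2}
For all $g$ and $s$, exceptional or not,
\begin{description}
\item[(i)] $\nu(g,s)\le d+1=6g-5+2s$;
\item[(ii)] $\nu(g,s)\ge\kappa$, and $\nu(g,s)\ge\kappa+1$ if $g\ge1$ and $s\ge2$;
\item[(iii)] the upper bound is attained for the four-punctured sphere: $\nu(0,4)=3$.
\end{description}
\end{theor}

Thus $\kappa\le\nu(g,s)\le3\kappa$, and the true order of growth is linear. We have not determined $\nu(g,s)$ exactly in general. In particular, we do not know whether $\nu(g,s)=d+1$ for all $\kappa\ge2$. (For $\kappa=1$ one chart suffices, since $\MOS$ then consists of two copies of the Teichm\"uller space \cite{Kas}.)

Kashaev's charts were used by Yang \cite{Yang} to study $\Sigma_{0,4}$, and extended to nonorientable surfaces in \cite{MPY}. The components of $\MOS$ were classified by Ryu and Yang \cite{RY}. The existence of a chart through a given point has an analogue for framed $PGL(2,\CPX)$ local systems, due to Allegretti and Bridgeland \cite{AB}. We know of no earlier improvement of \eqref{eq:old}. The corresponding covering problem for cluster manifolds is studied in \cite{PS,Bey}. For a polygon, P\'erez Melesio and Simental \cite{PS} show that exponentially many charts are needed, in contrast with Theorem~\ref{t:2}.

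Our method is to replace a representation by a generic point of the Zariski closure of its mapping class group orbit. Such orbits are studied in \cite{BGMW,GT,LLL,BM}, and the bound of six punctures also occurs in Tykhyy's conjecture on finite orbits, proved in \cite{BM}. We do not rely on these classifications, but we borrow from this subject the use of powers of Dehn twists, and the use of Galois conjugation as in \cite{DM,LLL}.

Section~\ref{s:pre} sets up the tools. Theorem~\ref{t:1} is proved in Section~\ref{s:one}. Sections~\ref{s:up}, \ref{s:low} and \ref{s:four} treat the three parts of Theorem~\ref{t:2}.

\section{Preliminaries}\label{s:pre}

\subsection{Representations and arcs}
We shorten ``ideal arc'' to \emph{arc}. A \emph{loop} is an arc with coinciding ends, and a \emph{curve} is a simple closed curve in $\Sigma$. For standard facts on curves and Dehn twists see \cite{FM}.

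The group $\pi_1=\pi_1(\Sigma)$ is free, so we may work with lifts. Let $\REP$ be the set of homomorphisms $\rho\colon\pi_1\to SL(2,\RLS)$ which represent points of $\MOS$. It is Zariski open in a real algebraic set and has dimension $d+3$. The group $G$ acts freely on $\REP$, so an invariant semialgebraic subset of dimension less than $3$ is empty. The words elliptic, parabolic and trivial refer to images in $G$.

A \emph{trace polynomial} is a polynomial over $\RAT$ in the functions $\tr\rho(\gamma)$, $\gamma\in\pi_1$. Two matrices in $SL(2,\CPX)$ have a common eigenline if and only if their commutator has trace $2$. Hence, if $p,p'$ are the peripheral elements at the ends of an arc $e$, then $e$ is nonadmissible exactly at the zeros of the trace polynomial
\[
F_e(\rho)=\tr[\rho(p),\rho(p')]-2 .
\]
For a triangulation $\tau$ let $D_\tau\subset\REP$ be the zero set of $\prod_{e\in\tau}F_e$.

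A loop at $P$ is nonadmissible if and only if its holonomy preserves the line fixed at $P$. In particular, the loop of a self-folded triangle is admissible if and only if the inner edge is; this is Lemma~5 of \cite{Kas}.

\subsection{Transvections}
Let $\omega(u,v)=\det(u,v)$ on $\CPX^2$. Every nontrivial unipotent matrix has the form
\[
T_u(v)=v+\omega(u,v)u,
\]
with $u\ne0$ unique up to sign. Put $U(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, so that $T_{(1,0)}=U(1)$. For $X\in SL(2,\CPX)$ define the quadratic form $q_X(u)=\omega(Xu,u)$. Then
\begin{equation}\label{eq:q}
\tr(XT_u)=\tr X-q_X(u),\qquad q_{XT_u}(u)=q_X(u),\qquad q_{T_v}(u)=\omega(v,u)^2 .
\end{equation}
The form $q_X$ has discriminant $(\tr X)^2-4$ and vanishes exactly on the eigenlines of $X$. For real elliptic $X$ it is definite.

A \emph{Hurwitz move} replaces adjacent entries $(u,v)$ of a tuple of vectors by $(T_uv,u)$ or by $(v,T_v^{-1}u)$. It preserves the product of the transvections. Tuples related by such moves are \emph{equivalent}. Any subsequence can be moved, unchanged, to the beginning or to the end. Applying $T_{u_1}\cdots T_{u_j}$ to the first $j$ entries also gives an equivalent tuple.

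On a sphere, disjoint paths from the base point to the punctures give a \emph{standard system} of peripheral elements $p_i$ with product $1$. We then write $\rho(p_i)=\pm T_{u_i}$, with $u_i\in\CPX^2$. Any two standard systems differ by Hurwitz moves and conjugation. Every arc with distinct ends is the union of the first two paths of some standard system, and it is admissible if and only if $\omega(u_1,u_2)\ne0$.

\subsection{Stable representations}
Let $\AUT$ be the group of automorphisms of $\pi_1$ induced by orientation preserving homeomorphisms which fix each puncture. It acts on $\REP$ by composition. An arc $e$ is admissible for $\rho\psi$ if and only if $\psi(e)$ is admissible for $\rho$.

\begin{defin}
A representation $\rho\in\REP$ is \emph{stable} if there is a subgroup $\Gamma\subset\AUT$ of finite index such that every trace polynomial vanishing at $\rho$ vanishes at $\rho\psi$ for all $\psi\in\Gamma$.
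\end{defin}

Stability depends only on the character and is preserved by $\AUT$. For stable $\rho$ we fix $N\ge1$ such that $\psi^N\in\Gamma$ for all $\psi\in\AUT$. If $\tr\rho(\gamma)$ is an algebraic number, then $\tr\rho\psi(\gamma)$, $\psi\in\Gamma$, takes only finitely many values, namely roots of its minimal polynomial.

\begin{lemma}\label{l:gen}
Let $\rho_1,\dots,\rho_n\in\REP$, and let $\Gamma_0\subset\AUT$ have finite index. There are stable $\rho_1^*,\dots,\rho_n^*\in\REP$ such that
\begin{description}
\item[(a)] a trace polynomial with an algebraic value at $\rho_i^*$ has the same value at $\rho_i$;
\item[(b)] if a triangulation $\tau$ is admissible for all $\rho_i^*$, then there is $\psi\in\Gamma_0$ such that $\psi(\tau)$ is admissible for all $\rho_i$.
\end{description}
\end{lemma}
\begin{proof}
Put $y=(\rho_1,\dots,\rho_n)$. The group $\AUT$ permutes the irreducible components of the real Zariski closure of $y\AUT$. Some point of the orbit lies on only one component, hence so does $y$. Call this component $W$. The orbit of $y$ under the stabilizer of $W$ is dense in $W$. Let $\Gamma$ be the intersection of this stabilizer with $\Gamma_0$. Finitely many translates of the closure of $y\Gamma$ cover $W$, so $y\Gamma$ is dense in $W$.

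The set $W$ contains a manifold of dimension $\dim W$, and its proper algebraic subsets have smaller dimension \cite[\S\S2.8, 3.3]{BCR}. By Baire's theorem there is $y^*=(\rho_1^*,\dots,\rho_n^*)\in W$ such that every rational polynomial in the matrix entries which vanishes at $y^*$ vanishes on $W$. The conditions defining $\REP$ are given by rational polynomials, so $\rho_i^*\in\REP$. Since $W\Gamma=W$, each $\rho_i^*$ is stable.

A trace polynomial with an algebraic value at $y^*$ takes finitely many values on $W$, so it is constant there. This gives (a). In (b), the product of all $F_e(\rho_i)$, $e\in\tau$, regarded as a function on $W$, is nonzero at $y^*$. It is therefore nonzero at a point of $y\Gamma$.
\end{proof}

\begin{lemma}\label{l:drop}
Let $Y_1,\dots,Y_r\subset\REP$ be nonempty semialgebraic sets. There is a finite set $Z\subset\bigcup Y_i$ such that $\dim(Y_i\cap D_\tau)<\dim Y_i$ for all $i$, whenever $\tau$ is admissible for all points of $Z$.
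\end{lemma}
\begin{proof}
Choose a point of $Y_i$ on each irreducible component of its Zariski closure. Then $\prod_{e\in\tau}F_e$ vanishes identically on none of the components. A semialgebraic set has the same dimension as its Zariski closure \cite[\S2.8]{BCR}, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}\label{s:one}

\subsection{Preparation in positive genus}
In this subsection $g\ge1$ and $\rho$ is stable.

\begin{lemma}\label{l:twist}
Let a curve $c$ cross a nonadmissible arc $e$ once. Take the crossing as base point, and let $L$ be the line fixed at both ends of $e$. Then $\rho(c)$ preserves $L$ or is elliptic of finite order.
\end{lemma}
\begin{proof}
The image of $e$ under the $N$-th power of the twist along $c$ is nonadmissible, so $\rho(c)^NL=L$. If $\rho(c)^N\ne\pm1$, it has the same eigenlines as $\rho(c)$.
\end{proof}

\begin{lemma}\label{l:loop}
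Every nonseparating loop is admissible.
\end{lemma}
\begin{proof}
Suppose that a nonseparating loop $e$ at $P$ is not admissible. Use base points in a small disk around $P$, and let the peripheral element $p$ have holonomy $\pm U(w)$, $w\ne0$. A loop $b$ at $P$ defines an element of $\pi_1$ up to multiplication by powers of $p$ on both sides. The absolute value $\beta(b)$ of the lower left entry of its holonomy is thus well defined, and $b$ is admissible if and only if $\beta(b)\ne0$.

Call $b$ \emph{dual} if it is disjoint from $e$ and its ends alternate with those of $e$ around $P$. Pushing a dual loop off $P$ to either side gives two curves, each crossing $e$ once. Their holonomies are $B$ and $\pm BU(\pm w)$ for some $B$. If $b$ is admissible, both are elliptic by Lemma~\ref{l:twist}. Comparing traces, we get
\begin{equation}\label{eq:beta}
|w|\,\beta(b)<4 .
\end{equation}

Assume that an admissible dual loop $b$ exists. The two curves obtained by pushing $e$ off $P$ have upper triangular holonomies which differ by a nontrivial parabolic factor. Hence one of them, $a$, has nontrivial holonomy. Twisting along $a$ fixes $e$ and takes $b$ to dual loops $b_n$, $n\in\INT$, which have push-offs with holonomy $B\rho(a)^n$. If $z$ is the upper left entry of $\rho(a)$, then $\beta(b_n)=|z|^n\beta(b)\ne0$, and \eqref{eq:beta} forces $z=\pm1$. So $\rho(a)=\pm U(t)$ with $t\ne0$. But then $\tr B\rho(a)^n$ is unbounded, while these matrices are elliptic. This is a contradiction.

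Thus all dual loops have upper triangular holonomy. Fix one of them, $b$. The group $\pi_1$ is generated by $p$, $e$, $b$ and the simple loops $h$ in $\Sigma\setminus(e\cup b)$ based at a corner adjacent to the initial end of $b$. For each such $h$, one of $hb$ and $h^{-1}b$ is a dual loop. So $\rho$ is upper triangular, contrary to irreducibility.
\end{proof}

The trace estimate at the end of the next proof is a form of the trace reduction on a one-holed torus, cf.\ \cite{Gol03}.

\begin{lemma}\label{l:two}
If $c$ is a nonseparating curve and $\rho(c)$ is elliptic of finite order, then $\tr\rho(c)=0$.
\end{lemma}
\begin{proof}
Take a curve $b$ crossing $c$ once. Sliding $b$ across a puncture multiplies its holonomy by a parabolic element, so we may assume that $\rho(b)$ and $\rho(c)$ do not commute in $G$. Let $H\subset G$ be the nonabelian group which they generate. Consider the nonseparating curves in a one-holed torus around $b\cup c$, and call two of them adjacent if they cross once. The resulting graph is connected. The holonomies $x,y$ of any adjacent pair generate a conjugate of $H$, so none of them is trivial.

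Suppose that one of these holonomies has infinite order. Then there is an adjacent pair with $x$ elliptic of finite order and $y$ of infinite order. By stability, $\tr xy^{Nn}$ takes finitely many values. As $q_x$ is definite, \eqref{eq:q} shows that $y$ is not parabolic. Diagonalizing $y$ over $\CPX$, we get $\tr xy^n=x_{11}z^n+x_{22}z^{-n}$, where $z$ is not a root of unity. Hence $x_{11}=x_{22}=0$ and $H$ is infinite dihedral. Its nontrivial elements of finite order have order two, as required.

Otherwise all the holonomies are elliptic. Let $m\le2$ be the supremum of the absolute values of their traces, and let $(x,y)$ be an adjacent pair. Conjugate $y$ to a rotation, with $|\tr y|=2\cos\theta$ and $0<\theta\le\pi/2$. Direct calculation gives
\[
|\tr xy^n|=R\,|\cos(n\theta+\theta_0)|,\qquad \tr[x,y]-2=(R^2-4)\sin^2\theta,
\]
where $R^2=4+(x_{11}-x_{22})^2+(x_{12}+x_{21})^2>4$. The number $k=\tr[x,y]$ does not depend on the pair, and we see that $k>2$ and $R^2\ge k+2$. For some $n$ the angle $n\theta+\theta_0$ is within $\theta/2$ of $\pi\INT$. Therefore
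\[
m^2\ge R^2\cos^2(\theta/2)\ge(k+2)(2+|\tr y|)/4 .
\]
Taking the supremum over $y$ gives $m^2>2+m$, which is impossible for $m\le2$.
\end{proof}

\begin{propo}\label{p:genus}
Let $e$ be a nonadmissible arc with distinct ends. Then every nonseparating curve crossing $e$ once has trace zero, and $\Sigma=\Sigma_{1,2}$.
\end{propo}
\begin{proof}
Such a curve, together with one half of $e$, defines a nonseparating loop. This loop is admissible by Lemma~\ref{l:loop}. Lemmas~\ref{l:twist} and \ref{l:two} now give the first claim.

Choose standard generators with
\begin{equation}\label{eq:pres}
p_1[a_1,b_1]\cdots[a_g,b_g]\,p_3\cdots p_s\,p_2=1,\qquad [a,b]=aba^{-1}b^{-1},
\end{equation}
so that $e$ is the union of the paths to punctures $1$ and $2$. The first claim applies to $p_1a_1$. If $s\ge3$, it applies also to $p_1a_1p_3$. This contradicts \eqref{eq:q}, because $\rho(p_1a_1)$ is elliptic.

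Let $g\ge2$. Each $h\in\{a_2,\,b_2^{-1},\,a_2b_2^{-1}\}$ is the image of $a_2$ under a product of twists in the second handle. So the first claim applies to $p_1h$ and $p_1a_1h$. Conjugate $\rho(p_1a_1)$ to a rotation through a right angle. Then $\tr\rho(p_1a_1h)=0$ says that $\rho(h)$ is symmetric. Thus $X=\rho(a_2)$, $Y=\rho(b_2^{-1})$ and $XY$ are symmetric, and $X,Y$ commute.

It follows that the identity matrix is a linear combination of $X,Y,XY$. Indeed, if $X$ and $Y$ are independent, they span the commutative algebra which they generate, and if $Y=\pm X$ we use the Cayley--Hamilton theorem. The three equations $\tr\rho(p_1h)=0$ now give $\tr\rho(p_1)=0$, which is absurd.
\end{proof}

\subsection{Preparation in genus zero}
The next lemma is purely algebraic. Its hypotheses are invariant under automorphisms of the field $\CPX$.

\begin{lemma}\label{l:chain}
Let $u_0,\dots,u_k\in\CPX^2\setminus\{0\}$. Put $L=\CPX u_0$ and $\lambda(v)=\omega(u_0,v)$. Assume that
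\begin{description}
\item[(a)] $T_{u_1}\cdots T_{u_k}$ preserves $L$;
\item[(b)] not all $u_i$ lie in $L$;
\item[(c)] for every $(v_1,\dots,v_k)$ equivalent to $(u_1,\dots,u_k)$ and every $j$, the matrix $T_{u_0}T_{v_1}\cdots T_{v_j}$ preserves $L$ or has finite order.
\end{description}
After Hurwitz moves one has $u_1,u_k\notin L$, and any entry outside $L$ can be made the first. For such a tuple put
\[
C_j=T_{u_0}T_{u_1}\cdots T_{u_j},\qquad \delta_j=\tr C_{j-1}-\tr C_j .
\]
Then the following hold.
\begin{description}
\item[(i)] In a unimodular basis in which $u_0=(1,0)$ and $u_1=(0,\lambda(u_1))$, all $u_j$ are real.
\item[(ii)] $C_1,\dots,C_{k-1}$ are elliptic of finite order, and $C_k=-U(y)$ with $y<0$.
\item[(iii)] The $\delta_j$ are totally positive algebraic integers with sum $4$. In particular $2\le k\le4$, and $k=4$ implies that all $\delta_j=1$.
\end{description}
\end{lemma}
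\begin{proof}
By (a) and (b) at least two entries lie outside $L$, which gives the first assertion.

Let $v\notin L$ be an entry of an equivalent tuple. Then $T_{u_0}T_v$ does not preserve $L$, so it has finite order and is not scalar. Its trace is $2-\lambda(v)^2$. Hence $\lambda(v)$ is real and $|\lambda(v)|<2$ for every entry $v$ of every equivalent tuple. For $j\ge2$ the vector $T_{u_1}u_j$ is such an entry, and
\begin{equation}\label{eq:rec}
\omega(u_1,u_j)=\frac{\lambda(T_{u_1}u_j)-\lambda(u_j)}{\lambda(u_1)} .
\end{equation}
This proves (i).

Let $j\ge1$ be the first index for which $C_j$ preserves $L$; then $2\le j\le k$. For $1\le i<j$ the matrix $C_i$ is elliptic of finite order. By \eqref{eq:q},
\[
\delta_i=q_{C_{i-1}}(u_i)=q_{C_i}(u_i),\qquad \delta_1=\lambda(u_1)^2>0 .
\]
By induction, $q_{C_i}$ is positive definite for $1\le i<j$, and $\delta_1,\dots,\delta_j>0$.

The matrix $B=T_{u_1}\cdots T_{u_j}$ acts on $L$ by a real number $z$. Each $B^nu_1$, $n\in\INT$, is an entry of an equivalent tuple, and $\lambda(B^nu_1)=z^{-n}\lambda(u_1)$. Boundedness gives $z=\pm1$. Since $\tr C_j<2$, we have $C_j=-U(y)$ for some $y$. Then $q_{C_j}=-y\lambda^2$, and $\delta_j>0$ gives $y<0$. If $j<k$, the matrix $C_jT_{u_k}$ does not preserve $L$ and has trace $-2+y\lambda(u_k)^2<-2$, contrary to (c). So $j=k$, and (ii) follows.

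The $\delta_j$ are therefore positive algebraic integers with sum $4$. Applying what we have proved to the image of the tuple under any automorphism of $\CPX$, we see that all their conjugates are positive. By the inequality of arithmetic and geometric means, the mean of the conjugates of $\delta_j$ is at least $1$, with equality only if $\delta_j=1$. This gives (iii).
\end{proof}

\begin{propo}\label{p:sphere}
Let $g=0$ and let $\rho$ be stable.
\begin{description}
\item[(i)] A nonadmissible loop at $P$ has a side in which every arc from $P$ to another puncture is nonadmissible.
\item[(ii)] If some arc is nonadmissible, then $4\le s\le6$. Moreover, there is a standard system whose vectors $u_0,\dots,u_{s-2}$ are as in Lemma~\ref{l:chain}, with
\[
u_{s-1}=\sqrt{-y}\,u_0,\qquad T_{u_0}\cdots T_{u_{s-1}}=-1 .
\]
\end{description}
\end{propo}
\begin{proof}
Take a standard system $p_0,\dots,p_{s-1}$ in which $p_0$ surrounds $P$ and the loop separates punctures $1,\dots,k$ from punctures $k+1,\dots,s-1$. Put
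\[
B_1=T_{u_1}\cdots T_{u_k},\qquad B_2=T_{u_{k+1}}\cdots T_{u_{s-1}} .
\]
Both matrices preserve $L=\CPX u_0$, and $T_{u_0}B_1B_2=\pm1$.

We claim that if $B_2\ne\pm1$, then $u_0,\dots,u_k$ satisfy (c). Let $C$ be one of the products in (c). It is, up to sign, the holonomy of a curve, and the twist along this curve conjugates $T_{u_0}$ by $C$ and leaves $B_2$ unchanged. By stability, the equation $\tr[T_{u_0},B_2]=2$ implies that $B_2$ preserves $C^{Nn}L$ for all $n$. As $B_2$ has at most two eigenlines, some nonzero power of $C$ preserves $L$. Either this power is scalar or $C$ preserves $L$, which proves the claim. It holds equally with the two sides exchanged.

Suppose that each side has a vector outside $L$. One of $B_1,B_2$ is not scalar, say $B_2$. Lemma~\ref{l:chain} gives $B_1=-U(y-1)$ with $y<0$. So $B_1$ is not scalar either, and $B_2=-U(y'-1)$ with $y'<0$. Then $T_{u_0}B_1B_2=U(y+y'-1)\ne\pm1$, a contradiction. Hence all vectors on one side lie in $L$, and (i) follows.

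In (ii), part (i) provides a nonadmissible arc with distinct ends. Apply the claim to the loop around this arc, for which $k=s-2$ and $B_2=T_{u_{s-1}}$. Condition (b) holds by irreducibility. Lemma~\ref{l:chain} gives $2\le s-2\le4$, and $C_kT_{u_{s-1}}=\pm1$ gives $T_{u_{s-1}}=U(-y)$.
\end{proof}

The following lemma is a case of the theorem of Deroin and Tholozan \cite{DT} on supra-maximal representations. We include a proof.

\begin{lemma}\label{l:dt}
Let $u_1,\dots,u_s$, $s\ge4$, be real nonzero vectors such that $T_{u_1}\cdots T_{u_s}=-1$ and $T_{u_1}\cdots T_{u_j}$ is elliptic for $2\le j\le s-2$. Then every equivalent tuple $(v_i)$ satisfies $|\omega(v_1,v_2)|\le2$. In case of equality $v_3,\dots,v_s$ are proportional.
\end{lemma}
\begin{proof}
Let $\theta\in\RLS$ be the clockwise angle of a ray in $\RLS^2$. For real $u$ let $\tilde T_u$ be the lift of $T_u$ to $\RLS$ which has fixed points. Its displacement $\tilde T_u(\theta)-\theta$ lies in $[0,\pi)$.

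The displacement of a lift of an elliptic element is never a multiple of $\pi$. Evaluating at a fixed point of the last factor, we see by induction that $\tilde T_{u_1}\cdots\tilde T_{u_j}$ has displacement in $(0,\pi)$ for $2\le j\le s-2$. The full product is translation by an odd multiple of $\pi$ which lies in $(0,3\pi)$, hence by $\pi$. Hurwitz moves preserve this product.

If $|\omega(v_1,v_2)|\ge2$, then $T_{v_1}T_{v_2}$ has a negative eigenvalue, so $\tilde T_{v_1}\tilde T_{v_2}$ moves some $\theta$ by at least $\pi$. Then all of $\tilde T_{v_3},\dots,\tilde T_{v_s}$ fix $\theta$. Their vectors are proportional, their product is unipotent, and $\tr T_{v_1}T_{v_2}=-2$.
\end{proof}

\subsection{Proof of parts (i) and (ii)}
Let $\Sigma$ be nonexceptional. There is a triangulation $\sigma$ which is admissible for every stable representation. For $g=0$ any triangulation will do, by Proposition~\ref{p:sphere}.

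For $g\ge1$ take the $4g$-gon with opposite sides identified, and draw all diagonals from one vertex. Every edge is nonzero in $H_1(\overline\Sigma)$, so it is a nonseparating loop. Insert the other punctures one at a time, joining each to the three corners of a triangle. The new edges have distinct ends. Lemma~\ref{l:loop} and Proposition~\ref{p:genus} apply to all edges.

Part (i) now follows from Lemma~\ref{l:gen}(b).

For part (ii) we choose triangulations $\tau_1,\tau_2,\dots$ so that the sets $Y_I=\bigcap_{i\in I}D_{\tau_i}$, with $Y_\emptyset=\REP$, satisfy $\dim Y_I\le d+3-|I|$ or are empty. Given $\tau_1,\dots,\tau_n$, apply Lemma~\ref{l:drop} to the nonempty $Y_I$ with $I\subset\{1,\dots,n\}$. By part (i) there is $\tau_{n+1}$ admissible on the resulting finite set. If $|I|=d+1$, then $Y_I$ is invariant and has dimension at most $2$, so it is empty.

\subsection{The exceptional surfaces}
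We exhibit a finite subset of $\MOS$ such that every arc with distinct ends is nonadmissible for one of its points. Such a subset lies in no chart. In any infinite sequence of charts one of its points is missed infinitely often, so (ii) fails as well.

Let $g=0$. For positive numbers $w_2,\dots,w_{s-1}$ with sum $4$ the matrices
\begin{equation}\label{eq:ex}
T_{(0,1)},\ U(w_2),\ \dots,\ U(w_{s-1}),\ T_{(2,-1)}
\end{equation}
have product $-1$. For $2\le j\le s-2$, the product of the first $j$ has trace $2-w_2-\dots-w_j$ and is elliptic. If $4\le s\le6$, we can take the $w_i$ to be integers. By Lemma~\ref{l:dt}, in every equivalent tuple each $\omega(v_i,v_j)^2$ is an integer between $0$ and $4$. Hence the orbit of \eqref{eq:ex} in $\MOS$ under the full mapping class group is finite. This group is transitive on arcs with distinct ends, and the arc joining punctures $2$ and $3$ is nonadmissible. So the orbit is the required set.

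Let $\Sigma=\Sigma_{1,2}$, and let $\iota$ be the elliptic involution exchanging the punctures. The quotient orbifold has the group
\[
\langle i_1,i_2,i_3,i_4,p\mid i_j^2=1,\ i_1i_2i_3i_4p=1\rangle .
\]
Send $i_j$ to the identity, and the other three involutions to the generators of a Fuchsian group of signature $(2,2,2,\infty)$. Restriction to $\pi_1$ gives a point $m_j\in\MOS$. The pure mapping class group is generated by twists along $\iota$-invariant curves. Therefore every arc with distinct ends has an $\iota$-invariant representative, which passes through the $j$-th fixed point for some $j$. The peripheral elements at its ends are then conjugate by a conjugate of $i_j$, so the arc is nonadmissible for $m_j$.

\section{Proof of Theorem~\ref{t:2}(i)}\label{s:up}
Only the exceptional surfaces remain. The case of $\Sigma_{0,4}$ is settled in Section~\ref{s:four}.

\subsection{The twice punctured torus}
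Here $d=4$. Take three disjoint arcs $e_1,e_2,e_3$ joining the two punctures. Let $E_j\subset\REP$ consist of those $\rho$ for which $e_j$ is nonadmissible and all nonseparating curves crossing $e_j$ once have trace zero.

The sets $E_j$ are disjoint. Indeed, $e_i\cup e_j$ can be pushed off the punctures to a nonseparating curve crossing $e_j$ once. If both arcs are nonadmissible, its holonomy has a real eigenline, so its trace is not zero.

Next, $\dim E_j\le5$. Use \eqref{eq:pres}, and write $\rho(p_i)=\pm U(w_i)$ for $\rho\in E_j$. Both $p_1a_1$ and $p_2a_1$ have trace zero, and the lower left entry of $\rho(a_1)$ is nonzero. Hence $w_1=w_2$. So $\rho$ is determined up to signs by the pair $\rho(a_1),\rho(b_1)$, whose commutator has trace $\pm2$. Such pairs form a set of dimension at most $5$.

Let $\sigma_j$ be a triangulation consisting of $e_j$, the loop around it, and four nonseparating loops. By Lemma~\ref{l:loop} and Proposition~\ref{p:genus}, it is admissible for every stable representation outside $E_j$. By Lemma~\ref{l:gen}, every finite set disjoint from $E_j$ has an admissible triangulation.

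Now choose five triangulations in turn, using $j=1,1,2,2,3$. At each step let $Y\subset\REP$ be the set not yet covered. By Lemma~\ref{l:drop} we can lower simultaneously the dimensions of $Y\setminus\bigcup_iE_i$ and of $Y\cap E_i$ for $i\ne j$, as long as these are nonempty. The first set starts in dimension at most $7$ and is treated five times. Each of the others starts in dimension at most $5$ and is treated at least three times. In the end all are empty.

\subsection{Preparation for five and six punctures}
Let $g=0$ and $s\in\{5,6\}$. Denote by $E$ the set of stable $\rho\in\REP$ which have a nonadmissible arc.

\begin{lemma}\label{l:fin}
The elements of $E$ have only finitely many characters, and these take algebraic values.
\end{lemma}
\begin{proof}
Use Proposition~\ref{p:sphere}(ii). We first show that $\delta_1$ belongs to a fixed finite set. For $s=6$ we have $\delta_1=1$.

For $s=5$, each of $\delta_1=2-\tr C_1$ and $\delta_3=2+\tr C_2$ has the form $2-2\cos(2\pi a/n)$ with $a$ prime to $n\ge3$. The mean of the conjugates of such a number is $2-2\mu(n)/\varphi(n)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. The mean for $\delta_2$ is at least $1$, so one of $\delta_1,\delta_3$ has mean at most $3/2$. For that one $\varphi(n)\le4$, and its conjugates exceed an absolute constant $\epsilon>0$. All conjugates of the other are then less than $4-\epsilon$, which bounds its $n$ too.

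Every entry $v\notin L$ of an equivalent tuple can be made the first, so $\lambda(v)$ lies in a fixed finite set of algebraic numbers. By \eqref{eq:rec} there are finitely many possibilities for the tuple, all algebraic. There are finitely many standard systems modulo $\AUT$. Finally, a stable character with algebraic values has a finite orbit, because a character is determined by finitely many traces.
\end{proof}

\begin{lemma}\label{l:red}
If $d+1$ charts cover $E$, then $\nu(0,s)\le d+1$.
\end{lemma}
\begin{proof}
Let $\sigma_0,\dots,\sigma_d$ be their triangulations, and let $\Gamma_0\subset\AUT$ be the subgroup fixing all characters of $E$. It has finite index. If $\rho\notin E$, then $\rho^*\notin E$ by Lemmas~\ref{l:gen}(a) and \ref{l:fin}, so all arcs are admissible for $\rho^*$. By Lemmas~\ref{l:gen}(b) and \ref{l:drop} we can choose $\psi_0,\dots,\psi_d\in\Gamma_0$ in turn so that each $\psi_i(\sigma_i)$ lowers the dimension of the uncovered part of $\REP\setminus E$. These charts cover $\REP\setminus E$, and they still cover $E$.
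\end{proof}

A \emph{star} at $P$ is a triangulation consisting of loops at $P$ and of one arc, called a \emph{spoke}, from $P$ to each other puncture. Any disjoint system of spokes extends to a star. By Proposition~\ref{p:sphere}(i), a star is admissible for $\rho\in E$ as soon as its spokes are.

Place the punctures $1,\dots,s$ on the equator, with indices modulo $s$, and take the standard system lying in the upper hemisphere. Let $u_1,\dots,u_s$ be its vectors for a given $\rho\in E$; the product of the transvections is $-1$. Besides the \emph{sides} $[i,i+1]$ on the equator we have upper chords $[i,j]_+$ and lower chords $[i,j]_-$. The chord $[i,j]_+$ is nonadmissible when $u_i$ is proportional to $u_j$. For $i<j$, the chord $[i,j]_-$ is nonadmissible when $u_i$ is proportional to $T_{u_{i+1}}\cdots T_{u_{j-1}}u_j$. In either hemisphere, nonadmissibility of sides and chords is an equivalence relation on the punctures.

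\subsection{Five punctures}
Here $d+1=5$. At each puncture $i$ take a star whose spokes are the two sides, $[i,i+2]_+$ and $[i,i-2]_-$. Suppose that none of the five stars is admissible for some $\rho\in E$.

If all sides are admissible, every equivalence class has at most two elements. So at most two upper and two lower chords are nonadmissible. Each chord is a spoke of only one star, a contradiction.

Let $S\ne\emptyset$ be the set of ends of nonadmissible sides. We claim that if $[i,i+1]$ is nonadmissible, then $i+2\in S$. Say $i=4$, and suppose that $1\notin S$. Then $[1,4]_-$ is admissible, so $[1,3]_+$ is not. By transitivity, $[2,3]$, $[3,4]$ and $[3,5]_+$ are admissible. The star at $3$ therefore fails at $[1,3]_-$. Thus $u_1$, $u_3$ and $T_{u_2}u_3$ are proportional, so $u_2$ is proportional to $u_1$. This contradicts $1\notin S$.

By the claim, $i\in S$ implies $i+1\in S$, so $S$ contains all punctures. They split into at most two blocks of consecutive punctures with proportional vectors. But a product of two unipotent matrices is never $-1$. Hence the five stars cover $E$.

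\subsection{Six punctures}
Here $d+1=7$. Let $\rho\in E$, and consider first the tuple of Proposition~\ref{p:sphere}(ii). All $\delta_j$ equal $1$, so $\lambda(v)\in\{0,\pm1\}$ for every entry $v$ of an equivalent tuple. By \eqref{eq:rec} the vectors $u_0,\dots,u_4$ are integral. They are primitive, since $q_{C_{j-1}}(u_j)=1$. Also $-y=\delta_4=1$, so $u_5=u_0$. It follows that the vectors of every standard system are primitive integral vectors, not all congruent modulo $2$. Lemma~\ref{l:dt} applies to them.

Identify the three nonzero vectors modulo $2$ with the elements of $\INT/3$, called \emph{colours}. A transvection along a vector of colour $x$ acts on colours by $x'\mapsto-x-x'$. The arc joining the first two entries $v_1,v_2$ of a standard system is admissible in each of the following cases:
\begin{description}
\item[(A)] $v_1$ and $v_2$ have different colours;
\item[(B)] $v_3,\dots,v_6$ have the same colour.
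\end{description}
Case (A) is clear. In case (B) we may assume that $v_1,v_2$ have a common colour, which then differs from that of the others. For $3\le i\le5$ the number $\omega(v_i,v_{i+1})$ is even. By Lemma~\ref{l:dt} it is not $\pm2$, since otherwise the remaining four vectors would be proportional. So it is zero. Hence $T_{v_3}\cdots T_{v_6}$ is unipotent, and $\omega(v_1,v_2)=\pm2$.

Return to the equatorial system, with colours $x_1,\dots,x_6$. The product relation gives $\sum(-1)^ix_i=0$. Up to permutation of colours there are $(3^5-3)/6=40$ nonconstant solutions. Condition (A) reads
\[
x_i\ne x_j,\qquad x_i+x_{i+1}+x_{i+2}\ne0,\qquad x_i+x_{i+1}\ne x_{i+2}+x_{i+3}
\]
for $[i,j]_+$, $[i,i+2]_-$ and $[i,i+3]_-$ respectively, the first case including the sides.

Describe a star at $i$ containing both sides by three signs, which give the hemispheres of its spokes to $i+2$, $i+3$, $i+4$. The table lists the $40$ colourings up to rotation, together with admissible stars; $*$ stands for either sign. Every spoke satisfies (A), except the one in the last column, which satisfies (B).
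\[
\begin{array}{c|c|l|c}
x_1\dots x_6&\text{rotations}&\text{admissible stars}&\text{(B)}\\\hline
110000&6&({*}{*}{*})\text{ at }1&[1,2]\\
102000&6&({*}{*}{*})\text{ at }1&[1,3]_-\\
121000&6&({*}{*}{*})\text{ at }1&[1,3]_+\\
100100&3&({*}{-}{*})\text{ at }1\text{ or }4&[1,4]_-\\
122100&3&({*}{+}{*})\text{ at }1\text{ or }4&[1,4]_+\\
101010&1&({-}{+}{-})\text{ anywhere}&\\
012012&1&({+}{-}{+})\text{ anywhere}&\\
101200&6&({-}{*}{*})\text{ at }1,\ ({*}{*}{+})\text{ at }4&\\
210100&6&({+}{*}{*})\text{ at }1,\ ({*}{*}{-})\text{ at }4&\\
001122&2&\text{see below}&
\end{array}
\]
At the punctures $1,\dots,6$ take the stars
\[
({-}{+}{-}),\quad({+}{-}{+}),\quad({+}{-}{+}),\quad({-}{-}{-}),\quad({+}{+}{+}),\quad({+}{+}{+}).
\]
The middle signs at $i$ and $i+3$ are opposite, and the first sign at $i$ equals the last sign at $i+3$. Therefore these six stars cover all rotations of the first nine rows.

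The last row consists of $001122$ and $011220$. In the standard system
\[
(u_1,\ T_{u_2}u_3,\ u_2,\ u_4,\ u_6,\ T_{u_6}^{-1}u_5)
\]
these colourings become $020122$ and $011201$. In both, the fourth colour occurs only once. So the star at puncture $4$ whose spokes follow the paths of this system is admissible for both. Seven stars thus cover $E$, and Lemma~\ref{l:red} completes the proof.

\section{Proof of Theorem~\ref{t:2}(ii)}\label{s:low}

\subsection{Preparation}
We apply a degree argument of Lusternik--Schnirelmann type to tori of twist deformations \cite{Gol86}.

Let a flat $G$-connection with parabolic holonomies be given, together with oriented curves $c_1,\dots,c_k$. Suppose that along each $c_j$ we have a parallel group of rotations $R_j(t)$, $t\in\RLS/\INT$, of the fibre, making one full turn of $\RLS P^1$. Suppose also that these groups agree wherever two curves cross. Cutting along the $c_j$ and regluing by $R_j(t_j)$ gives flat connections $h_t$, $t\in(\RLS/\INT)^k$, which do not change near the punctures.

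\begin{lemma}\label{l:deg}
If the $c_j$ are independent in $H_1(\Sigma;\RAT)$ and all $h_t$ are irreducible, then $\nu(g,s)\ge k+1$.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_k$ be triangulations. The edges of each span $H_1(\overline\Sigma,V;\RAT)$, which is dual to $H_1(\Sigma;\RAT)$. So we can choose successively oriented edges $e_i\in\tau_i$ for which the intersection matrix $(e_i\cdot c_j)$ is nonsingular.

Transport the fixed point at the initial end of $e_i$ to the terminal end by means of $h_t$. This gives a point $\Theta_i(t)\in\RLS P^1$. The transport is a product of constant elements of $G$ and of one factor $R_j(\pm t_j)$ for each crossing with $c_j$. Hence $\Theta_i$ has degree $e_i\cdot c_j$ in the variable $t_j$, up to a sign depending only on $j$.

The map $\Theta\colon(\RLS/\INT)^k\to(\RLS P^1)^k$ therefore has nonzero degree and is onto. For some $t$, every $\Theta_i(t)$ is the fixed point at the terminal end of $e_i$. This $h_t$ lies in none of the $k$ charts.
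\end{proof}

\subsection{Proof of part (ii)}
For $g=0$ use the representation \eqref{eq:ex} and the curves $p_1\cdots p_j$, $2\le j\le s-2$. They are disjoint, independent and elliptic, so each carries a parallel group of rotations. The restriction to $\langle p_1,p_2\rangle$ is irreducible and is not affected by twisting. Here $k=s-3=\kappa-1$.

For $g=1$ and $s\ge2$, cut $\Sigma$ along $s$ parallel curves into once punctured annuli. These curves are independent. Choose a nontrivial rotation $R$ and small nonzero numbers $w_1,\dots,w_s$ with sum $0$. Give the $i$-th puncture the holonomy $U(w_i)$, and the $i$-th curve the elliptic holonomy $RU(w_1+\dots+w_i)$. Since the last of these is $R$, the annuli glue to a flat connection on $\Sigma$. It is irreducible on each annulus, and $k=s=\kappa$.

For $g=s=1$ take a Fuchsian connection and no curves, so that $k=0=\kappa-1$.

For $g\ge2$ start from the connection on $\Sigma_{1,s}$. Attach $g-1$ handles in a small disk disjoint from the curves, and extend the connection trivially over them. Each handle supplies two more curves crossing once, along which we use one and the same group of rotations. This increases both $k$ and $\kappa$ by two. In every case Lemma~\ref{l:deg} gives the stated bound.

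\section{Proof of Theorem~\ref{t:2}(iii)}\label{s:four}

\subsection{Preparation}
On $\Sigma_{0,4}$ an arc with distinct ends has a \emph{slope}, a primitive vector $\pm(m,n)\in\INT^2$. Each slope has two arcs, which are disjoint and have complementary ends. Call the one ending at puncture $4$ \emph{outer} and the other \emph{inner}. The ends of an inner arc depend only on its slope modulo $2$.

Two arcs whose slopes have determinant $\pm1$ are sides of a triangle with three distinct vertices. They cannot both be nonadmissible, since three generators of a standard system would then fix the same line.

Write $T_{u_1}T_{u_2}T_{u_3}T_{u_4}=\varepsilon=\pm1$ and $h=2-2\varepsilon$. To each slope assign the value $\lambda$, defined up to sign, of $\omega$ on the two ends of its inner arc. The separating curve of this slope has trace $2-\lambda^2$. So the inner arc is nonadmissible when $\lambda=0$, and the outer arc when $\lambda^2=h$. Put
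\[
a=\omega(u_1,u_2),\qquad b=\omega(u_2,u_3),\qquad c=\omega(u_1,u_3).
\]
These are the values at the slopes $(1,0)$, $(0,1)$, $(1,1)$. The equation $\tr T_{u_1}T_{u_2}T_{u_3}=2\varepsilon$ becomes
\begin{equation}\label{eq:cubic}
a^2+b^2+c^2+abc=h .
\end{equation}
Hurwitz moves show that the three neighbouring slopes in the Farey triangulation have the values $a+bc$, $b+ac$, $c+ab$.

\subsection{The upper bound}
There are stars at the punctures $1,2,3$ which are nonadmissible exactly at the zeros of
\begin{gather*}
F_1=a(c+ab)(b^2-h),\qquad F_2=b(a+bc)(c^2-h),\\
F_3=c(b+ac)(a^2-h),
\end{gather*}
respectively. The three factors correspond to the spokes, and all loops belong to self-folded triangles. Suppose that $F_1=F_2=F_3=0$.

No two of $a,b,c$ vanish. If $a=0$, then \eqref{eq:cubic} gives $F_2=-b^4c\ne0$. By cyclic symmetry, $abc\ne0$. If $b^2=h$, the outer arc of slope $(0,1)$ is nonadmissible. The slopes with values $c$ and $a+bc$ are adjacent to it, so again $F_2\ne0$. By symmetry, none of $a^2,b^2,c^2$ equals $h$.

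There remain the equations $a+bc=b+ac=c+ab=0$. They give $a^2=b^2=c^2=-abc=1$, so that $h=2$, which is false. Hence $\nu(0,4)\le3$.

\subsection{The lower bound}
Use the classical parametrization of \eqref{eq:cubic} for $h=4$:
\[
a=-2\cos\tfrac X2,\qquad b=-2\cos\tfrac Y2,\qquad c=-2\cos\tfrac{X+Y}2 .
\]
Suppose that $(X,Y)\in(\RLS/2\pi\INT)^2$ is not a point of order at most two. Then at most one of $a,b,c$ is zero, so they are realized by real nonzero vectors $u_1,u_2,u_3$. The matrix $T_{u_1}T_{u_2}T_{u_3}$ has trace $-2$. It is not $-1$, because this would force $a^2=b^2=4$. We thus obtain a point of $\MOS$.

By induction along the Farey triangulation, the slope $(m,n)$ has $\lambda=\pm2\cos\frac{mX+nY}2$. Its inner arc is nonadmissible when $mX+nY\equiv\pi$, and its outer arc when $mX+nY\equiv0$, modulo $2\pi$.

Suppose that $\MOS=\MOS_\tau\cup\MOS_{\tau'}$. Let $e\in\tau$ and $e'\in\tau'$ be edges with distinct ends, and let $\Delta$ be the absolute value of the determinant of their slopes. We have $\Delta\ne0$, since both arcs of one slope are nonadmissible for a representation of the form $(A,A^{-1},B,B^{-1})$.

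The congruences for $e$ and $e'$ have $\Delta$ common solutions, all of which must have order at most two. Each congruence has only two solutions of this kind, so $\Delta\le2$. If $\Delta=2$, the slopes agree modulo $2$, and $e,e'$ must be both inner or both outer. In all these cases $e$ and $e'$ are disjoint.

Hence the edges with distinct ends of $\tau$ and $\tau'$ form a system of at most six disjoint arcs. Each triangulation contributes at least three, so it contributes exactly three and has three loops. Every loop on $\Sigma_{0,4}$ bounds a self-folded triangle, so $\tau$ and $\tau'$ are stars.

Their six spokes form a triangulation without loops. The centres $P,P'$ are therefore different, because a triangle with three distinct vertices has a side avoiding $P$. Let $Q,R$ be the other two punctures. The spoke $PQ$ of $\tau$ and the spoke $P'R$ of $\tau'$ are disjoint and have complementary ends, so they have the same slope. This contradicts $\Delta\ne0$, and $\nu(0,4)=3$.

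\end{document}
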